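\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{When departures from DGLAP can be absorbed into parton distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forecasts for the Large Hadron Electron Collider (LHeC) find that a DGLAP fit
can hide saturation in $F_2$, but not in $F_2$ and $F_L$ together. We study
this question without a PDF parametrization, for massless quarks at LO, NLO and
NNLO. We prove that any continuous pair $(F_2,F_L)$ on a bounded kinematic
window is reproduced to any accuracy by changing the input PDFs in an
arbitrarily short interval at large $x$, with the sum rules intact. We then
show that a bound on the size of the PDFs, such as follows from positivity,
restores the test. At LO it gives a sharp inequality which uses only small-$x$
data. Through NNLO, absorbing a power correction requires PDFs which grow faster
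than any power of the inverse of the smallest $x$ measured.
\end{abstract}

\paragraph{Introduction}

One aim of the LHeC \cite{cdr,lhec20} is to find where fixed-order DGLAP
evolution fails at small $x$. The difficulty is that the PDFs are fitted to the
same data which should reveal the failure. Rojo and Caola \cite{rc} fitted
pseudo-data from saturation models with neural-network PDFs. The fit reproduced
$F_2$, and failed once $F_L$ was added. They suggested that flexible initial
conditions can absorb departures from DGLAP in $F_2$, and proposed a search based
on kinematic cuts. This search was carried out on HERA data in \cite{cfr}, where
it was argued that changes to the large-$x$ PDFs are very unlikely to remove the
discrepancy found.

Later comparisons of DGLAP with saturation use refits, profiling or reweighting
\cite{cdr,lhec20,mmz,armesto}. They are numerical, and their conclusions refer to
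a chosen family of PDFs. The PDFs can instead be eliminated by evolving structure
functions directly \cite{catani,lappi,lappi2,bdh}, but the resulting equations
need the structure functions up to $x=1$. PDF determination has also been
formulated as a linear inverse problem, with the existence of solutions left
open \cite{hanninen}.

In this contribution we determine what can be absorbed. Theorem~\ref{dense}
proves the suggestion of \cite{rc} in its strongest form and shows, contrary to
what the fits indicate, that it extends to $F_L$. No test of DGLAP on a bounded
window can therefore avoid an assumption about the PDFs.
Theorems~\ref{lo} and~\ref{ho} show that a single assumption is enough, namely a
bound on
\begin{equation}
\|f\|=\sum_{\rm partons}\int_0^1dx\,x\,|f(x,Q_0^2)| .
\end{equation}
Non-negative PDFs which obey the momentum sum rule have $\|f\|=1$.

Theorem~\ref{dense} is modelled on the approximation theorems for nonlocal
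equations of Dipierro, Savin and Valdinoci \cite{dsv}, and the reduction to a
uniqueness problem by duality is standard in that field \cite{rs}. In those
results the solution can be chosen outside the window at all times. Here only the
initial condition is free, and we need a different uniqueness argument.

We consider photon exchange in the $\overline{\rm MS}$ scheme, with a fixed number
$n_f\ge3$ of massless flavours. We write $t=\ln Q^2$, $\xi=\ln(1/x)$ and
$a(t)=\alpha_s/4\pi$, with asymptotically free running. At N$^\ell$LO,
$\ell=0,1,2$, the splitting functions $P$ are kept to order $a^{\ell+1}$ and the
coefficient functions $C_i$, $i=2,L$, to order $a^\ell$. As usual, the
$O(a)$ term of $F_L$ is included at LO. With $\tilde F_i=F_i/x$ and
$f(N)=\int_0^1dx\,x^{N-1}f(x)$, the predictions are
\begin{equation}
\tilde F_i(N,t)=C_i(N,t)\,E(N;t,t_0)\,f(N,t_0),
\end{equation}
where $\partial_tE(N;t,t')=P(N,t)E(N;t,t')$ and $E(N;t',t')=1$.

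\paragraph{Properties of the kernels}

The kernels are known in closed form \cite{mvv,vmv,coef}. They are sums of
harmonic polylogarithms, multiplied by Laurent polynomials in $z$ and at most one
factor $1/(1\pm z)$. The weight is at most $2j$ in $P^{(j)}$ and at most $2j-1$
in the $j$-loop coefficient functions. We use four properties.

(K1) A kernel of weight $r$ has an expansion
$K(z)=\sum_{m\le r}\sum_{k\ge-1}h_{mk}z^k\ln^m(1/z)/m!$. Induction on the weight
gives $h_{mk}=O(\ln^rk)$, and
\[
K(N)-K(2)=\sum_{m,k}h_{mk}\left[(N+k)^{-m-1}-(2+k)^{-m-1}\right].
\]
Thus $K(N)$ is meromorphic, with poles of order at most $r+1$ at the integers
$N\le1$. At distance at least $1/4$ from these integers it grows at most like a
power of $\ln|N|$, and in particular it is $O(|N|^{1/2})$.

(K2) In the sector $|\arg(N-2)|\le3\pi/4$ the cusp behaviour $P=O(\ln|N|)$ holds
at large $|N|$. Hence $E$ is polynomially bounded there.

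(K3) Let $\pi(z)=2/(1-z)-1-z$. Apart from terms with a linear polynomial in $z$
as prefactor, the highest powers of $\ln z$ in the non-singlet kernels of
\cite{mvv} are
\begin{align*}
P^{(0)}_{\rm ns}:\quad&2C_F\,\pi(z),\\
P^{(1)+}_{\rm ns}:\quad&4\left[C_AC_F\,\pi(z)+(2C_F^2-C_AC_F)\,\pi(-z)\right]\ln^2z/2!,\\
P^{(2)+}_{\rm ns}:\quad&16\big[(-2C_F^3+5C_AC_F^2-C_A^2C_F)\,\pi(z)\\
&\qquad+(6C_F^3-5C_AC_F^2+C_A^2C_F)\,\pi(-z)\big]\ln^4z/4! .
\end{align*}
Put $p=2\ell+1$. For every integer $k\ge3$ it follows that
\begin{equation}\label{pole}
P(-k+\omega,t)=a(t)^{\ell+1}R_k\,\omega^{-p}+O(\omega^{1-p}),
\end{equation}
with the following values of $R_k$:
\[
\begin{array}{l|cc}
&k\text{ even}&k\text{ odd}\\\hline
\text{LO}&4C_F&4C_F\\
\text{NLO}&16C_F^2&16C_F(C_A-C_F)\\
\text{NNLO}&128C_F^3&64C_F(4C_F-C_A)(C_A-C_F)
\end{array}
\]
All of them are positive for $C_F=4/3$, $C_A=3$. The LO singlet matrix also obeys
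(\ref{pole}), with $R_k={\rm diag}(4C_F,4C_A)$. The $C_i$ have poles of order at
most $p-1$ at these points. This follows from (K1) for $\ell=1,2$, and at LO they
have none.

(K4) For $\ell=1,2$ the non-singlet coefficient functions can be written, for
$w>0$, as
\[
C_i(z=e^{-w})=\sum_{j=0}^{2\ell-1}g_{ij}(w)\ln^jw .
\]
The $g_{ij}$ are holomorphic in the strip $|{\rm Im}\,w|<\pi$, apart from at most
a simple pole at $w=0$. This again follows by induction on the weight, since the
same is true of the forms $dz/z$ and $dz/(1\pm z)$. The leading threshold
logarithms give $g_{2,2\ell-1}$ a non-zero residue, $4C_Fa$ at NLO and
$8C_F^2a^2$ at NNLO. The function $g_{L,2\ell-1}$ has no pole, because $C_L$
contains no plus distributions.

\paragraph{Absorbing departures from DGLAP}

Let $W$ be the window $x_2\le x\le x_1$, $t_1\le t\le t_2$, where $0<x_2<x_1<1$
and $t_0<t_1<t_2$. It may contain fixed-target as well as collider data. We
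write $\xi_j=\ln(1/x_j)$, and $\delta F_i$ for the change in $F_i$ caused by a
change $\delta f$ of the input.

\begin{theorem}\label{dense}
Work at LO, NLO or NNLO, and let $J\subset(x_1,1)$ be any open interval. For any
continuous functions $G_2,G_L$ on $W$ and any $\epsilon>0$, there is a smooth
real $\delta f$ supported in $J$ such that
\[
|\delta F_2-G_2|<\epsilon,\qquad|\delta F_L-G_L|<\epsilon\qquad\text{on }W .
\]
It preserves the momentum and valence sum rules. At NLO and NNLO it can be chosen
to leave the gluon and the quark singlet unchanged.
\end{theorem}

\begin{proof}
At NLO and NNLO we vary only the non-singlet part of $\sum_qe_q^2(q+\bar q)$, so
that $P$ and the $C_i$ are scalars. At LO we vary the singlet and the gluon, with
all flavours treated equally. Then $P$ is a $2\times2$ matrix and the $C_i$ are
rows. In both cases the differences $q-\bar q$ stay fixed. We take
$\delta f=(\partial_\xi-2)v$, with $v$ smooth and supported in $J$. The $N=2$
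moment of $\delta f$ then vanishes, so all the sum rules are preserved.

\emph{Step 1: duality.} By the Hahn--Banach theorem it suffices to prove that
finite real measures $\mu_2,\mu_L$ on $W$ vanish if
$\sum_i\int\delta\tilde F_i\,d\mu_i=0$ for all $v$. For $t_0\le t\le t_2$ define
\begin{align}
\sigma(N,dt')&=\sum_i\int_\xi\mu_i(d\xi,dt')\,e^{N\xi}\,C_i(N,t'),\nonumber\\
\Psi(N,t)&=\int_{t'\ge t}\sigma(N,dt')\,E(N;t',t),\label{fwd}
\end{align}
and let $\Phi(N)=\Psi(N,t_0)$. These functions are holomorphic in $N$ away from
the integers $N\le1$. The assumption on the $\mu_i$ reads
\[
\int_{{\rm Re}N=2}\frac{dN}{2\pi i}\,(N-2)\,\Phi(N)\,v(N)=0 .
\]

For ${\rm Re}\,N\ge2$, (K1) and (K2) bound $\Phi$ by a polynomial times
$e^{\xi_2{\rm Re}N}$. Hence $(N-2)\Phi(N)=\int\phi(\xi)e^{N\xi}d\xi$ for a
distribution $\phi$ supported in $\xi\le\xi_2$. The assumption says that $\phi$
vanishes on $J$.

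For $\xi<\xi_1$, (K2) allows us to turn the inversion contour onto the rays
$\arg(N-2)=\pm3\pi/4$. On these rays the integrand $e^{-N\xi}(N-2)\Phi(N)$ is
bounded by a polynomial times $e^{(\xi_1-\xi){\rm Re}N}$. So $\phi$ is real
analytic on $(-\infty,\xi_1)$. Since it vanishes on $J$, it vanishes on the whole
half-line. Thus $\phi$ has compact support and $(N-2)\Phi(N)$ is entire.

\emph{Step 2: the poles of $P$ are zeros of $\Psi$.} The group law for $E$ gives
a second representation,
\begin{equation}\label{bwd}
\Psi(N,t)=\Phi(N)E(N;t_0,t)-\int_{t'<t}\sigma(N,dt')\,E(N;t',t).
\end{equation}
Fix $k\ge3$ and approach $N=-k$ along a ray $\omega=re^{i\theta}$ with
$\cos p\theta\ne0$. By (\ref{pole}), for small $r$ the Hermitian part of $P$ is
definite, with the sign of $\cos p\theta$. Its eigenvalues have modulus at least
$c\,r^{-p}$, with $c>0$ independent of $t$. Therefore
\[
\|E(N;t',t)\|\le\exp\left(-c\,r^{-p}|t'-t|\right).
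\]
This holds for $t'\ge t$ if $\cos p\theta<0$, and for $t'\le t$ if
$\cos p\theta>0$. We use (\ref{fwd}) in the first case and (\ref{bwd}) in the
second. By Step 1, $\Phi$ is bounded near $-k$. By (K3), $\sigma$ has total
variation $O(r^{1-p})$. Integration over $t$ supplies a factor $r^p$, so that in
both cases
\[
\int_{t_0}^{t_2}|\Psi(N,t)|\,dt=O(r).
\]

For a continuous function $\psi$, set $\Psi_\psi(N)=\int\psi(t)\Psi(N,t)\,dt$. We
have shown that $\Psi_\psi/\omega$ is bounded on all rays but $2p$ of them,
uniformly on closed sectors which avoid these. It is also
$O(\exp(Cr^{-p}))$ in the whole punctured disc. Enclose each exceptional ray in a
sector of opening less than $\pi/p$. The Phragm\'en--Lindel\"of principle, in the
variable $1/\omega$, shows that $\Psi_\psi/\omega$ is bounded there as well. Hence
the singularity at $N=-k$ is removable, and $\Psi_\psi(-k)=0$.

\emph{Step 3: there are too many zeros.} The function $\Psi_\psi$ is now
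holomorphic for ${\rm Re}\,N<-5/2$. There $|e^{N\xi}|\le1$, so (K1) gives
$|\Psi_\psi|\le C\exp(C|N|^{1/2})$ outside the discs of radius $1/4$ around the
integers. The maximum principle extends this bound into the discs. For large
$C'$, the function $\Psi_\psi(N)\exp(-C'\sqrt{-N})$ is therefore bounded in the
half-plane.

Its zeros $-3,-4,\dots$ violate the Blaschke condition, because $\sum1/k$
diverges. As in the proof of M\"untz's theorem \cite{rudin}, it must vanish
identically. By continuation, $\Psi_\psi(N)=0$ for all non-integer $N$ and all
$\psi$. Consequently
\[
\Psi(N,t)E(N;t,t_0)=\int_{t'\ge t}\sigma(N,dt')\,E(N;t',t_0)
\]
vanishes for almost all $t$, and by left continuity for all $t>t_0$. Since
$t_1>t_0$ and $E$ is invertible, $\sigma(N,\cdot)=0$.

\emph{Step 4: separating $F_2$ from $F_L$.} Disintegrate the measures as
$\mu_i(d\xi,dt)=\mu_{i,t}(d\xi)\rho(dt)$, with a common positive measure $\rho$.
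Apply Step 3 to a countable dense set of $N$. For $\rho$-almost every $t$ we
obtain
\begin{equation}\label{rel}
\sum_iC_i(N,t)\int e^{N\xi'}\mu_{i,t}(d\xi')=0
\end{equation}
identically in $N$. At LO the rows $C_2$ and $C_L$ are linearly independent,
because only $C_L$ has a gluon entry. So both measures vanish.

At NLO and NNLO, (\ref{rel}) and (K4) give, for $\xi<\xi_1$,
\[
\sum_{i,j}\int\mu_{i,t}(d\xi')\,g_{ij}(\xi'-\xi)\ln^j(\xi'-\xi)=0 .
\]
Continue $\xi$ inside the strip $m$ times around the segment $[\xi_1,\xi_2]$.
Every logarithm increases by $2\pi im$, and the sum remains zero. It is a
polynomial in $m$, so its leading coefficient vanishes:
\[
\sum_i\int\mu_{i,t}(d\xi')\,g_{i,2\ell-1}(\xi'-\xi)=0
\]
throughout the strip, off the segment. Of the two functions $g_{i,2\ell-1}$, only
the one with $i=2$ has a pole. The Cauchy transform
$\int\mu_{2,t}(d\xi')/(\xi'-\xi)$ therefore extends holomorphically across the
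segment. It is entire and tends to zero at infinity, so $\mu_{2,t}=0$. Then
(\ref{rel}) gives $\mu_{L,t}=0$.
\end{proof}

A data set consists of finitely many linear functionals of $F_2$ and $F_L$, such
as point values, bin averages or reduced cross sections. If these are linearly
independent, Theorem~\ref{dense} shows that the predictions form a dense affine
subspace of a finite-dimensional space, which is the whole space. Thus
\emph{every such data set can be fitted with $\chi^2=0$}, for any value of
$\alpha_s$. At NLO and NNLO this is possible with any prescribed singlet and
gluon, so even $F_2$ and $F_L$ together do not constrain the gluon unless the
size of the PDFs is limited.

Deuteron data do not change this. Under isospin symmetry, the choice
$\delta(s+\bar s)=-\delta(u+\bar u)-\delta(d+\bar d)$ lets us vary the
non-singlet parts of the proton and neutron structure functions independently.
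Kinematic cuts do not change it either: the predictions below a cut can be moved
at will while those at all data points above it stay fixed.

\paragraph{Probing small-$x$ QCD with $F_L$}

The PDFs of Theorem~\ref{dense} need not be positive or small. We now show how
large they have to be, starting at LO. From here on $x_1$ can be small, and only
data with $x\le x_1$ are used. Define $\mathcal N=1-x\partial_x$ and
\begin{align}
(SF)(x)&=\int_0^1\frac{dz}{1-z}\Big[F(x)-z\,F(x/z)\,\theta(z-x/x_1)\Big],\nonumber\\
T&=(\mathcal N^2+\mathcal N+2)F_L
-4\mathcal N\big[\partial_tF_2+2aC_F(2S-1)F_2\big].\label{T}
\end{align}
To evaluate $T(x,Q^2)$ one needs $F_2$ between $x$ and $x_1$. The functions $F_L$
and $\partial_tF_2$ are needed only near $x$. This suits a collider, where $F_L$
is measured in a narrow band at high inelasticity.

\begin{theorem}\label{lo}
At LO, for $x<x_1$ and $Q\ge Q_0$,
\[
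|T|\le B\,\|f\|,\qquad B=\frac{64\,\alpha_s}{27\pi}\,\frac{x^2}{x_1(x_1-x)^2}.
\]
Non-negative PDFs which obey the momentum sum rule satisfy $0\le T\le B$. At
$Q=Q_0$ neither limit can be improved.
\end{theorem}

\begin{proof}
Let $\bar e^2$ be the mean squared quark charge. In Mellin space,
\[
\partial_t\tilde F_2=a\,(P_{qq}\tilde F_2+\bar e^2P_{qg}\,g),\qquad
\tilde F_L=a\,(c_q\tilde F_2+\bar e^2c_g\,g),
\]
where $c_q=4C_F/(N+1)$, $c_g=8n_f/[(N+1)(N+2)]$ and
\[
P_{qq}=C_F\Big[3+\frac{2}{N(N+1)}-4S_1(N)\Big],\qquad
P_{qg}=\frac{N^2+N+2}{4N}\,c_g .
\]
Eliminating the gluon gives
\[
(N^2+N+2)\tilde F_L=4N\big[\partial_t\tilde F_2+2aC_F(2S_1(N)-1)\tilde F_2\big],
\]
which is the Mellin form of Eq.~(35) of \cite{lappi}. Acting on $F_i$, the factor
$N$ becomes $\mathcal N$, and the harmonic sum becomes
\[
S_1F_2=SF_2-\int_{x_1}^1dx'\,\frac{x^2F_2(x')}{x'^2(x'-x)} .
\]
Since $\mathcal N[x^2/(x'-x)]=-x^2x'/(x'-x)^2$, we obtain
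\[
T=16\,aC_F\,x^2\int_{x_1}^1dx'\,\frac{F_2(x',Q^2)}{x'(x'-x)^2}.
\]
LO evolution preserves positivity and momentum, so
$\int_0^1|F_2|\,dx'\le\frac49\|f\|$. The weight in the last integral is positive
and largest at $x'=x_1$, which proves the bounds. The lower limit is approached
when all the momentum is in gluons. The upper limit is approached when it is in
$u$ and $\bar u$ just above $x_1$.
\end{proof}

For $x=10^{-5}$, $x_1=10^{-2}$ and $\alpha_s=0.25$ one has
$B\simeq1.9\times10^{-5}$. The first correction from saturation is commonly
modelled by a twist-four term $A_i\,x^{-\lambda}/Q^2$ in $F_i$. With
$N=1+\lambda$, such a term shifts $T$ by
\[
\Big[(N^2+N+2)A_L+4N\big(1-2aC_F(2S_1(N)-1)\big)A_2\Big]\frac{x^{-\lambda}}{Q^2}+O(x^2).
\]
For $0\le\lambda\le1$ and $\alpha_s<1$ both coefficients are positive, so
corrections of the same sign cannot cancel. At the point just considered,
positive PDFs cannot absorb such a shift in $F_L$ alone if it exceeds
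$B/4\simeq5\times10^{-6}$.

The inequality also excludes the black-disc limit. Suppose that
$F_2=Q^2[c\ln(1/x)+O(1)]$ with constant $c>0$ and that $F_L/Q^2=O(1)$, where the
$O(1)$ terms have bounded derivatives in $\xi$ and $t$. Then
$T=-4c(1+2aC_F)Q^2\ln(1/x)+O(1)$, which is negative at small $x$.

\paragraph{Local tests beyond leading order}

Higher orders contribute to (\ref{T}) terms much larger than $B$, so a different
test is needed at each order. What survives is that the unmeasured region can be
suppressed by any power of $x$. Positivity of $\overline{\rm MS}$ PDFs is not
guaranteed beyond LO \cite{crs}, and we do not assume it.

\begin{theorem}\label{ho}
Work at LO, NLO or NNLO. Fix $x_1$, $t_1<t_2$, $\lambda>0$, $s>0$ and
$(A_2,A_L)\ne(0,0)$. For every integer $n\ge1$ there are $\epsilon_n,c_n,x_n>0$
with the following property. If $x<x_n$ and a change $\delta f$ of the input
satisfies
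\begin{equation}\label{match}
\big|\delta F_i(x',Q^2)-A_i\,x'^{-\lambda}Q^{-2s}\big|\le\epsilon_n\,x'^{-\lambda},
\qquad i=2,L,
\end{equation}
for $x\le x'\le x_1$ and $t_1\le t\le t_2$, then $\|\delta f\|\ge c_n\,x^{-n}$.
\end{theorem}

\begin{proof}
\emph{Step 1: eliminating the PDFs.} We follow the physical-basis method
\cite{catani,lappi}. Through NNLO the structure functions depend only on the
vector $f=(\sum_qe_q^2(q+\bar q),\,g,\,\Sigma)$, whose evolution is closed. For a
row or matrix $A$, let $A'=\partial_tA+AP$. Let $M$ be the matrix with rows
$C_2,C_2',C_L'$. Then
$U=(\tilde F_2,\partial_t\tilde F_2,\partial_t\tilde F_L)^T=Mf$, and every DGLAP
solution obeys
\begin{equation}\label{phys}
\det M\;\tilde F_L=C_L\,{\rm adj}(M)\,U,\qquad
\det M\;\partial_tU=M'\,{\rm adj}(M)\,U .
\end{equation}
After division of its rows by $1$, $a$ and $a^2$, the matrix $M$ becomes lower
triangular as $a\to0$. In terms of the LO kernels,
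\[
\det M=a^3\,\bar e^4\,P_{qg}\,c_g\,P_{gq}\,[1+O(a)],
\]
and the leading coefficient is positive for real $N>1$.

Put $N_0=1+\lambda$ and $h_i(t)=A_ie^{-st}$. We claim that (\ref{phys}), with
$N=N_0$ and $\tilde F_i$ replaced by $h_i$, fails somewhere in $(t_1,t_2)$.
Otherwise it holds for all $t>t_1$, by analyticity. At large $t$ the vector
$b=M^{-1}U$ then obeys $\partial_tb=Pb$ and $h_i=C_ib$. It decays exponentially,
because $M^{-1}$ grows only like a power of $t$. But $P=O(1/t)$, so a non-zero
solution can decay at most like a power of $t$. Hence $b=0$ and $A_2=A_L=0$, a
contradiction.

Take a relation which fails. Multiply it by a smooth bump in $t$, concentrated
near a point of failure, and integrate by parts. This gives functions $D_i(N,t)$
such that
\begin{equation}\label{D}
\sum_i\int_{t_1}^{t_2}D_i(N,t)\,\tilde F_i(N,t)\,dt=0,\qquad
\sum_i\int_{t_1}^{t_2}D_i(N_0,t)\,h_i(t)\,dt\ne0,
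\end{equation}
the first for every DGLAP solution. The $D_i$ are polynomials in the kernels. By
(K1) their poles lie at the integers $N\le1$ and have order at most some $m$.

\emph{Step 2: localization.} Let $\eta(w)\ge0$ be a smooth bump supported in
$(0,1)$, with Laplace transform $\eta(N)$. Define $\kappa_i(w,t)$ by
\[
\int_0^\infty dw\,e^{-Nw}\kappa_i(w,t)=\eta(N)\,D_i(N,t)\prod_{k=-1}^{n}(N+k)^m .
\]
The right-hand side is holomorphic for ${\rm Re}\,N>-n-1$ and decreases rapidly
in vertical strips. So $\kappa_i$ is smooth and vanishes for $w\le0$. Moving the
contour to ${\rm Re}\,N=-n$ shows that $\kappa_i$ and all its $w$-derivatives are
$O(e^{-nw})$, uniformly in $t$.

Let $\chi$ be smooth, equal to $0$ for $\xi'\le\xi_1$ and to $1$ for
$\xi'\ge\xi_1+1$. The test is
\[
T_n[F](x)=\sum_i\int dt\int d\xi'\,\kappa_i(\xi-\xi',t)\,\chi(\xi')\,\tilde F_i(\xi',t).
\]
It uses only data with $x\le x'\le x_1$.

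For a DGLAP solution, (\ref{D}) allows us to replace $\chi$ by $\chi-1$. The
integral then runs over $0\le\xi'\le\xi_1+1$, where the weight and all its
derivatives are $O(x^n)$. By (K1) and (K2), $\tilde F_i$ is the convolution of the
input with a distribution of finite order supported in $w\ge0$, uniformly in $t$.
Therefore
\begin{equation}\label{Tn}
|T_n[F](x)|\le C\,x^n\,\|f\| .
\end{equation}

\emph{Step 3: the signal.} For the power correction,
$\tilde F_i=e^{N_0\xi'}h_i(t)$. Replacing $\chi$ by $1$ changes $T_n$ by
$O(x^n)$, so
\[
T_n=\Delta\,x^{-N_0}+O(x^n).
\]
Here $\Delta\ne0$ by (\ref{D}), since $\eta(N_0)>0$ and $N_0>1$. The error
allowed by (\ref{match}) contributes at most $C'\epsilon_nx^{-N_0}$, with $C'$
independent of $x$. Choose $\epsilon_n=|\Delta|/(2C')$. Applying (\ref{Tn}) to
$\delta f$ gives
\[
C\,x^n\|\delta f\|\ge\tfrac12|\Delta|\,x^{-N_0}-O(x^n),
\]
which proves the claim for small $x$.
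\end{proof}

Theorem~\ref{dense} guarantees that inputs satisfying (\ref{match}) exist, for
$t_1>t_0$. By Theorem~\ref{ho} their norm grows faster than any power of $1/x$ if
the accuracy is good enough. Two sets of positive PDFs differ by at most $2$ in
this norm. They therefore cannot differ by such a power correction, once the
window reaches small enough $x$.

\paragraph{Outlook}

We have shown that DGLAP evolution and the sum rules alone place no restriction
on finite-accuracy measurements of $F_2$ and $F_L$ in a bounded window. The
discriminating power of $F_L$ found in \cite{rc} is real, but it relies on a
restriction of the PDFs. A bound on $\|f\|$ is a sufficient restriction: no
functional form, smoothness assumption or large-$x$ data are needed in addition.

Our results are for massless quarks at fixed order. They do not cover heavy-quark
masses, small-$x$ resummation or other processes in a global fit. The constants
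in Theorem~\ref{ho} have not been evaluated, and we make no forecast of
statistical significance. The next step is to compute the weights $\kappa_i$ at
NNLO and to optimize them for the expected LHeC uncertainties.

\begin{thebibliography}{99}
\footnotesize
\bibitem{cdr} LHeC Study Group, arXiv:1206.2913.
\bibitem{lhec20} P.~Agostini et al., arXiv:2007.14491.
\bibitem{rc} J.~Rojo and F.~Caola, arXiv:0906.2079.
\bibitem{cfr} F.~Caola, S.~Forte and J.~Rojo, arXiv:0910.3143.
\bibitem{mmz} C.~Marquet, M.~R.~Moldes and P.~Zurita, arXiv:1702.00839.
\bibitem{armesto} N.~Armesto, T.~Lappi, H.~M\"antysaari, H.~Paukkunen and
M.~Tevio, arXiv:2203.05846.
\bibitem{catani} S.~Catani, Z.\ Phys.\ C 75 (1997) 665.
\bibitem{lappi} T.~Lappi, H.~M\"antysaari, H.~Paukkunen and M.~Tevio,
arXiv:2304.06998.
\bibitem{lappi2} T.~Lappi, H.~M\"antysaari, H.~Paukkunen and M.~Tevio,
arXiv:2412.09589.
\bibitem{bdh} G.~R.~Boroun, L.~Durand and P.~Ha, arXiv:2605.08940.
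\bibitem{hanninen} H.~H\"anninen, arXiv:2609.11896.
\bibitem{dsv} S.~Dipierro, O.~Savin and E.~Valdinoci, J.\ Eur.\ Math.\ Soc.\ 19
(2017) 957; arXiv:1609.04438.
\bibitem{rs} A.~R\"uland and M.~Salo, arXiv:1708.06300.
\bibitem{mvv} S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt, hep-ph/0403192,
Eqs.~(3.10) and (4.5)--(4.9).
\bibitem{vmv} A.~Vogt, S.~Moch and J.~A.~M.~Vermaseren, hep-ph/0404111.
\bibitem{coef} S.~Moch and J.~A.~M.~Vermaseren, hep-ph/9912355;
J.~A.~M.~Vermaseren, A.~Vogt and S.~Moch, hep-ph/0504242, Appendix~B.
\bibitem{rudin} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., Chapter~15.
\bibitem{crs} J.~Collins, T.~C.~Rogers and N.~Sato, arXiv:2111.01170.
\end{thebibliography}

\end{document}
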